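\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}

\title{Non-liftable varieties with trivial canonical bundle in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$. Every K3 surface over $k$ lifts to characteristic zero [De81], and so does every abelian variety [NO80]. Other varieties with trivial canonical bundle need not, but the known examples suggest that this happens only when $p$ is small compared with the dimension. We show that it happens in dimension $3$ for seven eighths of all primes.

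The first examples were the Calabi--Yau threefolds of Hirokado [Hi99] for $p=3$ and of Schr\"oer [Sc04] for $p=2,3$. Cynk and van Straten [CvS09] found $3$-dimensional algebraic spaces for a finite list of further primes. Achinger and Zdanowicz [AZ17], and R\"ossler and Schr\"oer [RS22], reach arbitrarily large $p$, in dimensions that grow at least linearly with $p$. Van der Geer and Katsura ([GK03], \S 7) asked whether there is a function $f$ such that every Calabi--Yau variety of dimension $n$ lifts once $p>f(n)$. We answer this question, negatively, for the class of all smooth projective varieties with trivial canonical bundle. Their definition also demands that $H^i(X,\sO_X)=0$ for $0<i<n$. Our examples do not have this property, and we do not settle the question in that form.

\begin{definition}
A proper $k$-variety $X$ \emph{lifts} if there is a proper flat scheme over a noetherian local domain of characteristic zero whose closed fibre becomes isomorphic to $X$ over a common extension field. It is \emph{hyperelliptic} if $X=A/G$, where $A$ is an abelian variety and $G$ is a finite group that acts freely and contains no non-trivial translation. We call $G$ the \emph{holonomy group}.
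\end{definition}

\begin{introthm}[= \ref{threefold}]
Suppose that $p\not\equiv\pm1,\pm49\pmod{120}$. Then there is a smooth projective threefold $X$ over $k$ with trivial canonical bundle such that no smooth proper variety birational to $X$ lifts. The deformations of $X$ are unobstructed, its Hodge--de Rham spectral sequence degenerates and its crystalline cohomology is torsion-free.
\end{introthm}

For $p\ge5$ the dimension is as small as possible, since a surface with trivial canonical bundle is then K3 or abelian. The threefolds are hyperelliptic, and within that class we can say exactly which ones lift.

\begin{introthm}[= \ref{classification}, \ref{congruence}]
Suppose that $p\ge11$. A hyperelliptic threefold with trivial canonical bundle fails to lift if and only if its holonomy group is cyclic of order $5$, $8$, $10$ or $12$. Such threefolds exist if and only if $p\not\equiv\pm1,\pm49\pmod{120}$.
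\end{introthm}

The remaining primes are covered in a dimension that grows only logarithmically.

\begin{introthm}[= \ref{allp}]
For any $p$, let $\ell$ be the least prime that does not divide $p^3-p$, so that $\ell=O(\log p)$. There is a smooth projective variety over $k$ of dimension $\ell$ with all the other properties listed in Theorem A.
\end{introthm}

Deligne's proof that a polarization lifts needs a non-zero class of type $(1,1)$, and the relevant piece of the cohomology of our threefolds has none. This can be arranged for the whole of $H^2$.

\begin{introthm}[= \ref{noclasses}, \ref{sections}]
For every $p$ and every $n\ge3$ there is a smooth projective variety $X$ over $k$ of dimension $n$ with $H^1(X,\Omega^1_X)=0$. For suitable $n$, which can be taken to be $12$ if $p\equiv\pm2\pmod5$, there is one with trivial canonical bundle.
\end{introthm}

The abelian varieties that we start from are not new. Abelian surfaces with symplectic automorphisms of order $5$, $8$ or $12$ occur in the work of Katsura [Ka87] and Rybakov [Ry24] on generalized Kummer surfaces. Chai, Conrad and Oort [CCO14] alter the tangent representation of an abelian variety with complex multiplication by an isogeny, as we do in \ref{changetype}, and show that the endomorphisms may then fail to lift. Petrov [Pe21] used such actions to construct rigid analytic varieties that violate Hodge symmetry. What we add is their use in free actions that preserve a volume form, and the four theorems above.

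In \S\ref{quotients} we collect the properties of tame quotients of abelian varieties and give the obstruction to lifting. \S\ref{cyclotomic} constructs the abelian varieties and \S\ref{examples} their quotients. \S\ref{hyperelliptic} contains the classification in dimension $3$, and \S\ref{hodge} the varieties with $h^{1,1}=0$.

\section{Results about tame quotients}\label{quotients}

Put $W=W(k)$. We use the following standard facts about an abelian variety $A$ over $k$. Its Hodge, de Rham and crystalline cohomology rings are the exterior algebras on their parts of degree one, and translations act trivially on them. The Dieudonn\'e module $M=H^1_{\mathrm{cris}}(A/W)$ is free over $W$. Its reduction $M/pM=H^1_{\mathrm{dR}}(A)$ is the Dieudonn\'e module of $A[p]$, and in the exact sequence
\[
0\to H^0(A,\Omega^1_A)\to M/pM\to H^1(A,\sO_A)\to0
\]
the left hand term is the kernel of $F$ [Od69]. An endomorphism of $A$ has the same characteristic polynomial on $M$ as on $H^1(A,\Q_q)$, for any prime $q\ne p$, and this polynomial has integer coefficients.

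\begin{lemma}\label{tame}
Suppose that a finite group $G$ of order prime to $p$ acts freely on an abelian variety $A$, and put $X=A/G$.
\begin{enumerate}
\item[(1)] $H^j(X,\Omega^i_X)=H^j(A,\Omega^i_A)^G$. The bundle $\omega_X$ is trivial if and only if $G$ acts on $H^0(A,\Omega^1_A)$ with determinant $1$.
\item[(2)] The Hodge--de Rham spectral sequence of $X$ degenerates and $H^*_{\mathrm{cris}}(X/W)$ is torsion-free.
\item[(3)] The deformations of $X$ over Artin local $W$-algebras are unobstructed.
\item[(4)] If $H^2(X,\sO_X)=0$, then $X$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
The covering $A\to X$ is \'etale and taking $G$-invariants is exact. So each cohomology group of $X$ that is mentioned is the invariant part of the corresponding group of $A$, and likewise for the spectral sequence. This gives (1) and (2).

For (3), suppose that $R'\to R$ is a small extension and that $X_R$ is a deformation of $X$. The covering extends to an \'etale covering $A_R\to X_R$. After the choice of a section $A_R$ is an abelian scheme ([MFK94], 6.14), and so it extends to $R'$ ([Oo71], 2.2.1). The obstruction to extending $X_R$ pulls back to the obstruction to extending $A_R$. Since $H^2(X,T_X)\to H^2(A,T_A)$ is injective, it vanishes.

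By (3) there is a formal lifting of $X$ to $W$. Under the hypothesis of (4) an ample line bundle extends to it, and Grothendieck's existence theorem applies.
\end{proof}

\begin{proposition}\label{obstruction}
Suppose, in \ref{tame}, that $G$ is cyclic of order $m$, with generator $g$. Assume that some primitive $m$th root of unity is an eigenvalue of $g$ on $H^0(A,\Omega^1_A)$, and that there is a primitive $m$th root of unity $\eta$ such that neither $\eta$ nor $\eta^{-1}$ is an eigenvalue. Then no smooth proper variety birational to $X$ lifts.
\end{proposition}

\begin{proof}
The characteristic polynomial $P$ of $g$ on $H^1(A,\Q_q)$ is a product of cyclotomic polynomials $\Phi_d$ with $d\mid m$. Its reduction modulo $p$ is the characteristic polynomial on $H^1_{\mathrm{dR}}(A)$. Since $p\nmid m$, the first assumption shows that $\Phi_m$ divides $P$.

Suppose that $X'$ is smooth, proper and birational to $X$, and that it lifts. After a base change and an extension of $k$, which does not affect the hypotheses, we have a smooth proper scheme $\mathcal X$ with closed fibre $X'$ over a complete discrete valuation ring $V$ of characteristic zero and residue field $k$.

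The fundamental group is a birational invariant ([SGA1], X 3.4). So the normalization $A'$ of $X'$ in $k(A)$ is an \'etale $G$-covering of $X'$. It is equivariantly birational to $A$, and therefore $H^0(\Omega^1)$ and $H^1(\Q_q)$ are the same $G$-modules for $A'$ as for $A$. The covering extends to an \'etale $G$-covering $\mathcal Y\to\mathcal X$. Let $Y$ be the geometric generic fibre of $\mathcal Y$. By smooth and proper base change, $g$ has characteristic polynomial $P$ on $H^1(Y,\Q_q)$.

Now $N=H^0(\mathcal Y,\Omega^1_{\mathcal Y/V})$ is a finite free $V$-module. It is the direct sum of its eigenspaces under $g$, and $N\otimes_Vk$ embeds in $H^0(A',\Omega^1_{A'})$. Let $\tilde\eta\in V$ be the $m$th root of unity above $\eta$. It follows that neither $\tilde\eta$ nor $\tilde\eta^{-1}$ is an eigenvalue on $N$, and so neither is an eigenvalue on $H^0(Y,\Omega^1_Y)$.

Descend $Y$, $g$ and $\tilde\eta$ to a finitely generated field and embed that field in $\C$. The Hodge decomposition holds for smooth proper complex varieties:
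\[
H^1(Y,\C)=H^0(Y,\Omega^1_Y)\oplus\overline{H^0(Y,\Omega^1_Y)}.
\]
So $\tilde\eta$ is not an eigenvalue on $H^1(Y,\C)$. But it is a root of $P$, which is a contradiction.
\end{proof}

\section{Abelian varieties with cyclotomic multiplication}\label{cyclotomic}

Fix an integer $m\ge3$ prime to $p$ and a primitive $m$th root of unity $\zeta\in k$. Put $U=(\Z/m)^\times$. A \emph{cyclotomic pair} is an abelian variety $B$ of dimension $\frac12|U|$ together with an automorphism $z$ whose characteristic polynomial is $\Phi_m$.

For such a pair the Dieudonn\'e module has a basis $(e_a)_{a\in U}$ with $ze_a=\tilde\zeta^ae_a$, where $\tilde\zeta\in W$ is the Teichm\"uller representative of $\zeta$. Since $F$ is semi-linear and commutes with $z$, and $FV=p$, we have
\begin{equation}\label{frob}
Fe_a=p^{\epsilon(a)}u_ae_{pa},\qquad u_a\in W^\times,\quad\epsilon(a)\in\{0,1\}.
\end{equation}
The \emph{type} of the pair is the set $\Psi=\{a\in U:\epsilon(a)=1\}$. So the eigenvalues of $z$ on $H^0(B,\Omega^1_B)$ are the $\zeta^a$ with $a\in\Psi$, and those on $H^1(B,\sO_B)$ are the $\zeta^a$ with $a\in U\setminus\Psi$. A \emph{CM type} is a subset of $U$ that contains exactly one element of each pair $\{a,-a\}$.

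\begin{lemma}\label{changetype}
Suppose that $\Sigma$ is a CM type and that $\Psi\subset U$ satisfies $|\Psi\cap C|=|\Sigma\cap C|$ for every coset $C$ of the subgroup $\langle p\rangle$. Then there is a cyclotomic pair of type $\Psi$ over $k$.
\end{lemma}

\begin{proof}
Choose a place of $\overline\Q$ over $p$ and an embedding of its residue field in $k$. This identifies the $m$th roots of unity in $\overline\Q$ with those in $k$. There is an abelian variety over $\overline\Q$ with complex multiplication by $\Z[z]/(\Phi_m)$ such that the eigenvalues of $z$ on $1$-forms are given by $\Sigma$. It has good reduction [ST68], and the reduction is a cyclotomic pair $(B_1,z)$ of type $\Sigma$. Write its Dieudonn\'e module $M$ as in (\ref{frob}).

Let $\epsilon'$ be the characteristic function of $\Psi$. The sum of $\epsilon-\epsilon'$ over each coset of $\langle p\rangle$ is zero. So there are integers $n_a\ge0$ such that
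\[
n_a+\epsilon(a)=n_{pa}+\epsilon'(a)\qquad\text{for all }a\in U.
\]
Put $e'_a=p^{n_a}e_a$. Then $Fe'_a=p^{\epsilon'(a)}u_ae'_{pa}$, so the lattice $M'=\bigoplus We'_a$ is stable under $F$, $V=pF^{-1}$ and $z$. By Dieudonn\'e theory the inclusion $M'\subset M$ comes from an isogeny $B_1\to B$ whose kernel is stable under $z$. The pair $(B,z)$ has type $\Psi$.
\end{proof}

\begin{corollary}\label{exotic}
If $p\not\equiv\pm1\pmod m$, then there is a cyclotomic pair whose type contains $1$ and $-1$ but neither $p$ nor $-p$.
\end{corollary}

\begin{proof}
Since $-p\ne\pm1$ in $U$, some CM type $\Sigma$ contains both $1$ and $-p$. It then contains neither $-1$ nor $p$. Define $\Psi$ by replacing $-p$ with $-1$, which lies in the same coset of $\langle p\rangle$, and apply \ref{changetype}.
\end{proof}

The congruence cannot be dropped.

\begin{lemma}\label{converse}
If the type of a cyclotomic pair contains $1$ and $-1$, then $p\not\equiv\pm1\pmod m$.
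\end{lemma}

\begin{proof}
A $z$-invariant polarization gives a non-degenerate $z$-invariant pairing on $M[1/p]$ such that $\langle Fx,Fy\rangle=p\langle x,y\rangle^\sigma$, where $\sigma$ is the Frobenius of $W$. By invariance $\langle e_1,e_a\rangle=0$ unless $a=-1$. So $\langle e_1,e_{-1}\rangle$ is non-zero, of valuation $v$ say, and $\langle Fe_1,Fe_{-1}\rangle$ has valuation $v+1$. But if $p\equiv\pm1\pmod m$, then (\ref{frob}) shows that its valuation is $v+2$.
\end{proof}

\section{Some varieties that do not lift}\label{examples}

Let $E$ be an elliptic curve over $k$ and let $t$ be the translation of $E$ by a point of order $m$.

\begin{theorem}\label{threefold}
Suppose that $p\not\equiv\pm1,\pm49\pmod{120}$. Then there is a hyperelliptic threefold $X$ with trivial canonical bundle, whose holonomy group is cyclic of order $5$, $8$ or $12$, such that no smooth proper variety birational to $X$ lifts. It has properties (2) and (3) of \ref{tame}.
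\end{theorem}

\begin{proof}
The classes $\pm1,\pm49$ are exactly those that are congruent to $\pm1$ modulo each of $5$, $8$ and $12$. So we can choose $m\in\{5,8,12\}$ with $p\nmid m$ and $p\not\equiv\pm1\pmod m$. (For $p=2,3$ take $m=5$, and for $p=5$ take $m=8$.)

Since $|U|=4$, the pair $(B,z)$ given by \ref{exotic} is a surface of type $\{1,-1\}$. The automorphism $g=(z,t)$ of $A=B\times E$ generates a group $G$ of order $m$. This acts freely, because it does so on $E$, and it contains no non-trivial translation. The eigenvalues of $g$ on $H^0(A,\Omega^1_A)$ are $\zeta$, $\zeta^{-1}$ and $1$. So $X=A/G$ has trivial canonical bundle, and \ref{obstruction} applies with $\eta=\zeta^p$.
\end{proof}

\begin{theorem}\label{allp}
Let $\ell$ be the least prime that does not divide $p^3-p$. Then $\ell=O(\log p)$, and there is a hyperelliptic variety $X$ of dimension $\ell$ with trivial canonical bundle such that no smooth proper variety birational to $X$ lifts. It has properties (2) and (3) of \ref{tame}.
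\end{theorem}

\begin{proof}
The product of the primes less than $\ell$ divides $p^3-p$, so the estimate follows from Chebyshev's theorem. Also $\ell\ge5$, $\ell\ne p$ and $p\not\equiv\pm1\pmod\ell$.

Take $m=\ell$, and let $(B,z)$ be given by \ref{exotic}, with type $\Psi$. Then $A=B\times B\times E$ has dimension $\ell$, and $g=(z,z^{-1},t)$ generates a group of order $\ell$ that acts freely on it. The eigenvalues of $g$ on $1$-forms are $1$ and the $\zeta^{\pm a}$ with $a\in\Psi$. Their product is $1$, and $\zeta^{\pm p}$ are not among them. Now apply \ref{tame} and \ref{obstruction}.
\end{proof}

\section{Lifting hyperelliptic threefolds}\label{hyperelliptic}

We begin with an equivariant form, for abelian surfaces, of the argument that Deligne gave for K3 surfaces [De81]. Its last hypothesis fails for the surfaces used in \ref{threefold}.

\begin{proposition}\label{deligne}
Suppose that $p$ is odd and that $G$ is a finite group of order prime to $p$ acting by group automorphisms on an abelian surface $B$. Assume that $G$ acts trivially on $H^0(B,\Omega^2_B)$ and that $H^1(B,\Omega^1_B)^G\ne0$. Then $B$, with its action of $G$, lifts to a projective abelian scheme over a discrete valuation ring that is a finite extension of $W$.
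\end{proposition}

\begin{proof}
The universal deformation space of $B$ is formally smooth over $W$, and $G$ acts on it. The locus over which the action on $B$ extends is the fixed locus. Since $p\nmid|G|$, this is the formal spectrum of a power series ring $R$ over $W$, and its relative tangent space is $H^1(B,T_B)^G$.

Choose a $G$-invariant polarization $\lambda:B\to B^\vee$ of least degree. In particular $\lambda$ is not divisible by $p$. The locus over which $\lambda$ extends is defined by one element $h$ of the maximal ideal of $R$ ([Oo71], 2.3.3). If $(R/h)[1/p]\ne0$, then $R/h$ maps to the ring of integers of a finite extension of $W[1/p]$, and Grothendieck's existence theorem completes the proof.

Suppose instead that $(R/h)[1/p]=0$. Since $R$ is factorial, $h$ is then a unit times a positive power of $p$. So $\lambda$ extends over $S=\operatorname{Spec}R/p$, and we obtain a polarized abelian scheme $f:\mathcal B\to S$ with an action of $G$. Its Kodaira--Spencer map, defined on continuous derivations, is an isomorphism
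\[
\kappa:T_S\to(R^1f_*T_{\mathcal B/S})^G,
\]
because it is one at the closed point.

Let $\omega$ generate $f_*\Omega^2_{\mathcal B/S}$; it is $G$-invariant. Put $\mathcal H=(R^1f_*\Omega^1_{\mathcal B/S})^G$. This is a non-zero free module, and Serre duality restricts to a perfect pairing on it. Contraction with $\omega$ identifies $(R^1f_*T_{\mathcal B/S})^G$ with $\mathcal H$. The graded pieces of the Gauss--Manin connection $\nabla$ on $H^2_{\mathrm{dR}}(\mathcal B/S)$ are given by cup product with $\kappa$. Hence
\begin{enumerate}
\item[(a)] the pairing $T_S\times\mathcal H\to R^2f_*\sO_{\mathcal B}$ induced by $\nabla$ is perfect;
\item[(b)] the map $T_S\to\mathcal H$ given by $D\mapsto\nabla_D\omega \bmod\Fil^2$ is an isomorphism.
\end{enumerate}

The polarization $2\lambda$ is defined by a line bundle on $\mathcal B$. Its de Rham Chern class $c$ is horizontal, is $G$-invariant and lies in $\Fil^1$. By (a) the image of $c$ in $\mathcal H$ is zero, so that $c=u\omega$ for some $u\in R/p$. Then $u\nabla_D\omega\equiv0$ modulo $\Fil^2$ for all $D$. Since $\mathcal H\ne0$, (b) gives $u=0$.

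At the closed point $c\in\bigwedge^2H^1_{\mathrm{dR}}(B)$ is, up to sign, the map $H^1_{\mathrm{dR}}(B^\vee)\to H^1_{\mathrm{dR}}(B)$ induced by $2\lambda$. Its vanishing means that $2\lambda$ kills $B[p]$. So $\lambda$ is divisible by $p$, contrary to its choice.
\end{proof}

For the rest of this section $p\ge11$ and $X=A/G$ is a hyperelliptic threefold with trivial canonical bundle. Write $g_0$ for the linear part of $g\in G$. If $g$ has prime order $r$, then $\Phi_r$ divides the characteristic polynomial of $g_0$, so that $r\le7$. Thus $p\nmid|G|$. It follows that $G$ acts faithfully on $\Lie A$, since the fixed scheme of $g_0$ is smooth with tangent space $(\Lie A)^g$.

\begin{lemma}\label{structure}
Suppose that $G\ne1$ and that $H^2(X,\sO_X)\ne0$. Then $G$ is cyclic, of order $m\in\{2,3,4,5,6,8,10,12\}$. Moreover, there are an elliptic curve $E$ and an abelian surface $B$ in $A$, stable under the linear action of $G$, such that
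\begin{enumerate}
\item[(1)] $B\times E\to A$ is an isogeny whose kernel is killed by $m$;
\item[(2)] the linear action is trivial on $E$ and has determinant $1$ on $\Lie B$;
\item[(3)] the characteristic polynomial of a generator of $G$ on $B$ is a power of $\Phi_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=|G|$ and $\nu=\sum_{g\in G}g_0$. By Serre duality $H^1(A,\sO_A)^G=H^1(X,\sO_X)$ is non-zero. The endomorphism $\nu$ acts on this space as $m$, so $\nu\ne0$. Put $E=\nu(A)$ and $B=(m-\nu)(A)$. Then $\nu$ is multiplication by $m$ on $E$ and is zero on $B$, which gives (1). The linear action on $E$ is trivial, and (2) follows from \ref{tame}(1).

The group $G\ne1$ acts faithfully on $\Lie B$ with determinant $1$, so $\dim B\ge2$. Since $E\ne0$, $B$ is a surface and $E$ is a curve. An element $g\ne1$ acts on $\Lie B$ as a non-trivial semi-simple element of $SL_2(k)$. So $1$ is not an eigenvalue, and $g_0-1$ is an isogeny of $B$.

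The given action of $G$ on $A$ induces an action on $A/B$ by translations. If some $g\ne1$ acted trivially there, then it would preserve $B$. It would have a fixed point on $B$, because $g_0-1$ is surjective on $B$. So $G$ embeds in $(A/B)(k)$ and is commutative. A finite commutative subgroup of $SL_2(k)$ of order prime to $p$ is diagonalizable, and so is cyclic.

If $g$ is a generator, then $g_0^j-1$ is an isogeny of $B$ for $0<j<m$. This gives (3). Hence $\deg\Phi_m$ divides $4$, which leaves the listed values of $m$.
\end{proof}

\begin{theorem}\label{classification}
$X$ fails to lift if and only if $G$ is cyclic of order $5$, $8$, $10$ or $12$.
\end{theorem}

\begin{proof}
Suppose that $G$ is cyclic of one of these orders $m$, with generator $g$. Since $g$ has no fixed point, $g_0-1$ is not an isogeny, and so $1$ is an eigenvalue of $g$ on $1$-forms. The action is faithful and has determinant $1$. So the eigenvalues are $1,\zeta,\zeta^{-1}$, where $\zeta$ is a primitive $m$th root of unity. There are four primitive $m$th roots of unity, so \ref{obstruction} applies and $X$ does not lift.

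Now suppose that $G$ is not one of these groups. If $G=1$, then $X$ lifts by [NO80], and if $H^2(X,\sO_X)=0$, then it lifts by \ref{tame}(4). Otherwise \ref{structure} applies, with $m\in\{2,3,4,6\}$.

In that case the eigenvalues of a generator on $H^0(B,\Omega^1_B)$ are $\zeta$ and $\zeta^{-1}$, and there are no other primitive $m$th roots of unity. By \ref{structure}(3) the eigenvalues on $H^1(B,\sO_B)$ are also $\zeta$ and $\zeta^{-1}$. So $H^1(B,\Omega^1_B)^G\ne0$. By \ref{deligne}, $B$ lifts with its linear action to an abelian scheme $\mathcal B$ over a finite extension $V$ of $W$. Let $\mathcal E$ be any lifting of $E$ to $V$.

The $m$-torsion of an abelian scheme over $V$ is a constant group scheme. So the kernel of $B\times E\to A$ lifts to a $G$-stable subgroup of $\mathcal B\times\mathcal E$. The quotient $\mathcal A$ is a projective lifting of $A$ with its linear action.

It remains to lift the translation parts $g(0)$, which form a $1$-cocycle of $G$ in $A(k)$. Its class is killed by $m$ and $A(k)$ is divisible. So after a change of origin the cocycle takes values in $A[m]$, and then it lifts to $\mathcal A$. The resulting action of $G$ on $\mathcal A$ is free, because the fixed locus of each $g\ne1$ is proper over $V$ and has empty closed fibre. Hence $\mathcal A/G$ is a lifting of $X$.
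\end{proof}

\begin{corollary}\label{congruence}
For $p\ge11$, there is a hyperelliptic threefold with trivial canonical bundle that does not lift if and only if $p\not\equiv\pm1,\pm49\pmod{120}$.
\end{corollary}

\begin{proof}
One direction is \ref{threefold}. Conversely, suppose that $X$ does not lift. Then $H^2(X,\sO_X)\ne0$ by \ref{tame}(4), and $m\in\{5,8,10,12\}$ by \ref{classification}. So the surface $B$ of \ref{structure}, with a generator of $G$, is a cyclotomic pair. For a suitable choice of $\zeta$ its type is $\{1,-1\}$. By \ref{converse}, $p\not\equiv\pm1\pmod m$. But each of $\pm1,\pm49$ is congruent to $\pm1$ modulo $m$.
\end{proof}

\section{Varieties with $h^{1,1}=0$}\label{hodge}

In the threefolds of \ref{threefold} the only class of type $(1,1)$ comes from the elliptic curve, which is there to make the action free. We can dispense with the curve by using a group of rank two. The free action below is the one used to construct flat Riemannian manifolds with $b_1=0$ [HS86].

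\begin{theorem}\label{noclasses}
Let $\ell$ be an odd prime dividing $p^2+1$. Then there is a hyperelliptic variety $X$ over $k$ of dimension $\frac12(\ell^2-1)$, with trivial canonical bundle, such that
\[
H^0(X,\Omega^1_X)=H^1(X,\sO_X)=H^1(X,\Omega^1_X)=0.
\]
\end{theorem}

Such a prime exists for every $p$, since $p^2+1$ exceeds $2$ and is not divisible by $4$. If $p\equiv\pm2\pmod5$, then we can take $\ell=5$.

\begin{proof}
Take $m=\ell$. Since $p^2=-1$ in $U$, we have $\langle p\rangle=\{\pm1,\pm p\}$. Let $a_1,\ldots,a_r$ represent its cosets, and put
\[
\Sigma=\bigcup_i\{a_i,pa_i\},\qquad\Psi=\bigcup_i\{a_i,-a_i\}.
\]
Then $\Sigma$ is a CM type, and \ref{changetype} gives a cyclotomic pair $(B,z)$ of type $\Psi$. Note that $\Psi=-\Psi$. The isogeny $1-z$ has degree $\Phi_\ell(1)=\ell$, so $z$ fixes a point $b$ of order $\ell$.

Put $G=\F_\ell^2$. For each of the $\ell+1$ lines $L$ in $G$ choose linear forms $\chi_L$ and $\psi_L$ on $G$ such that $\ker\chi_L=L$ and $\psi_L|_L\ne0$. Let $B_L$ be a copy of $B$ on which $G$ acts by
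\[
g\cdot x=z^{\chi_L(g)}x+\psi_L(g)b.
\]
This is an action because $zb=b$. A non-zero element of $L$ acts on $B_L$ by a non-zero translation, and on the other copies with non-trivial linear part. So $G$ acts freely, and without translations, on $A=\prod_LB_L$. Put $X=A/G$.

The characters of $G$ on $H^0(A,\Omega^1_A)$ are the $\zeta^{a\chi_L}$ with $a\in\Psi$. Those on $H^1(A,\sO_A)$ are the $\zeta^{a'\chi_{L'}}$ with $a'\in U\setminus\Psi$. None of these is trivial, which gives the first two vanishings. The product of the characters on $1$-forms is trivial, since $\Psi=-\Psi$, and so $\omega_X$ is trivial.

Finally, $H^1(A,\Omega^1_A)=H^0(A,\Omega^1_A)\otimes H^1(A,\sO_A)$. A non-zero invariant would give a relation $a\chi_L+a'\chi_{L'}=0$ with $a\in\Psi$ and $a'\in U\setminus\Psi$. Comparing kernels gives $L=L'$. Then $a'=-a$ lies in $\Psi$, a contradiction.
\end{proof}

\begin{corollary}\label{sections}
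For every $p$ and every $n\ge3$ there is a smooth projective variety of dimension $n$ over $k$ with $H^1(\Omega^1)=0$.
\end{corollary}

\begin{proof}
By the K\"unneth formula, every power of the variety in \ref{noclasses} has $H^1(\Omega^1)=0$. So it is enough to show that if $Z$ is smooth and projective, with $\dim Z\ge4$ and $H^1(Z,\Omega^1_Z)=0$, then a smooth hypersurface section $Y$ of large degree $d$ has $H^1(Y,\Omega^1_Y)=0$.

By Serre duality and Serre vanishing, the groups
\[
H^2(Z,\Omega^1_Z(-d)),\qquad H^2(Z,\sO_Z(-d)),\qquad H^3(Z,\sO_Z(-2d))
\]
are zero for $d\gg0$. The first gives $H^1(Y,\Omega^1_Z|_Y)=0$, and the other two give $H^2(Y,\sO_Y(-d))=0$. The result now follows from the conormal sequence
\[
0\to\sO_Y(-d)\to\Omega^1_Z|_Y\to\Omega^1_Y\to0.\qedhere
\]
\end{proof}

On these varieties every line bundle has zero Atiyah class, so that even the ample ones carry connections. None of the varieties lifts, since by semi-continuity the generic fibre of a lifting would have $h^{1,1}=0$, which is impossible in characteristic zero. We do not know whether there is a surface with $h^{1,1}=0$.

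\begin{thebibliography}{MFK94}

\bibitem[AZ17]{AZ} P.~Achinger and M.~Zdanowicz, \emph{Non-liftable Calabi--Yau varieties in characteristic $p\ge5$}, arXiv:1710.08202.

\bibitem[CCO14]{CCO} C.-L.~Chai, B.~Conrad and F.~Oort, \emph{Complex multiplication and lifting problems}, Math. Surveys Monogr. 195, Amer. Math. Soc., 2014.

\bibitem[CvS09]{CvS} S.~Cynk and D.~van Straten, \emph{Small resolutions and non-liftable Calabi--Yau threefolds}, Manuscripta Math. 130 (2009).

\bibitem[De81]{De} P.~Deligne, \emph{Rel\`evement des surfaces K3 en caract\'eristique nulle}, in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981.

\bibitem[GK03]{GK} G.~van der Geer and T.~Katsura, \emph{On the height of Calabi--Yau varieties in positive characteristic}, Doc. Math. 8 (2003).

\bibitem[Hi99]{Hi} M.~Hirokado, \emph{A non-liftable Calabi--Yau threefold in characteristic 3}, Tohoku Math. J. 51 (1999).

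\bibitem[HS86]{HS} H.~Hiller and C.-H.~Sah, \emph{Holonomy of flat manifolds with $b_1=0$}, Quart. J. Math. Oxford 37 (1986).

\bibitem[Ka87]{Ka} T.~Katsura, \emph{Generalized Kummer surfaces and their unirationality in characteristic $p$}, J. Fac. Sci. Univ. Tokyo 34 (1987).

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[NO80]{NO} P.~Norman and F.~Oort, \emph{Moduli of abelian varieties}, Ann. of Math. 112 (1980).

\bibitem[Od69]{Od} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. 2 (1969).

\bibitem[Oo71]{Oo} F.~Oort, \emph{Finite group schemes, local moduli for abelian varieties, and lifting problems}, Compositio Math. 23 (1971).

\bibitem[Pe21]{Pe} A.~Petrov, \emph{Rigid-analytic varieties with projective reduction violating Hodge symmetry}, Compositio Math. 157 (2021).

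\bibitem[RS22]{RS} D.~R\"ossler and S.~Schr\"oer, \emph{Moret-Bailly families and non-liftable schemes}, Algebr. Geom. 9 (2022).

\bibitem[Ry24]{Ry} S.~Rybakov, \emph{Generalized Kummer surfaces over finite fields}, preprint, 2024.

\bibitem[Sc04]{Sc} S.~Schr\"oer, \emph{Some Calabi--Yau threefolds with obstructed deformations over the Witt vectors}, Compositio Math. 140 (2004).

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[ST68]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\end{thebibliography}
\end{document}
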